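# Base Station Cooperation with Imperfect Feedback: A Short Proof of the Large System Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muharar, Zakhour and Evans determined the large system limit of the signal to interference plus noise ratio (SINR) in a two-cell downlink with regularized channel inversion. They treat two cooperation schemes, multi-cell processing (MCP) and coordinated beamforming (CBf), and two kinds of feedback, analog and random vector quantization (RVQ). Their four derivations rest on a theorem about random matrices with a variance profile.

We prove all four limits by one short argument that quotes no result from random matrix theory. We give the served users a common weight in the matrix that the precoder inverts. The transmit power and the total interference at each user are then derivatives of convex functions of this weight. The limits of those functions follow from the Sherman–Morrison formula and one monotone scalar equation. The argument gives almost sure convergence, uniformly over the users, and also covers other unitarily invariant feedback schemes.

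## I. Introduction

### A. Background

Base stations (BSs) that cooperate can reduce the interference between their cells, provided that they know the channels. When this knowledge comes from feedback, each user must divide its resources between the direct and the cross channel. Muharar, Zakhour and Evans [1] studied this trade-off in a symmetric two-cell network with $N$ antennas and $K$ users per cell.

Their main result is that the SINR converges to an explicit constant as $N,K\to\infty$ at a fixed ratio. It is stated once for each combination of cooperation and feedback, as Theorems 1, 2, 3 and 6 of [1]. The optimization results of that paper are then derived from these four formulas.

### B. Contributions

We prove a single statement, Theorem 1, from which the four formulas follow by substitution. The proof rests on three observations.

1. **The interference is a derivative.** Weight the served users by $\theta$ in the regularized Gram matrix. The $\theta$-derivative of its inverse is minus the transmit covariance of the precoder. Convexity lets us differentiate limits, so only first-order quantities have to be computed.
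2. **The estimation error need not be separated from the estimate.** By unitary invariance, only the lengths of a channel and its estimate, and their inner product, matter. Analog feedback and RVQ therefore need the same proof.
3. **The fixed point can be found by monotonicity.** The regularization parameter is real and positive. Comparing the larger and the smaller of two traces identifies their common limit in each realization.

Besides elementary linear algebra and calculus, we use a Chernoff bound, which is proved below, and the Borel–Cantelli lemma.

The conclusion is also stronger than in [1], where three of the four limits hold in probability. Here all four hold almost surely and uniformly over the users. We do not revisit the optimization results of [1].

### C. Related Works

The precoders come from Zakhour and Hanly [2]. The proofs in [1] import a Girko-type theorem from [3], the trace lemma, and the RVQ distortion limit of [4]. For MCP they find the limits of seven terms, once for each feedback model. For CBf they expand every pairwise interference term with two users removed from the inverse, again once for each model.

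The closest other analyses use deterministic equivalents.

- Wagner et al. [5] treat one cell with correlated channels. They first prove a theorem on Stieltjes transforms, and then obtain the interference and the power from linear systems.
- Zhang et al. [6] extend this analysis to joint transmission with link-dependent estimation quality.
- Sanguinetti et al. [7] analyze power-minimizing precoders for both kinds of cooperation, treating each kind in turn.

These papers allow more general channel statistics than [1], and our proof does use the symmetry of the two cells. They assume a Gauss–Markov estimation error, so RVQ itself would need a further argument. Our proof needs no limiting spectral law, no system of equations for second-order terms, and no calculation with two users removed.

The individual tools are known. Combining a trace identity with the Sherman–Morrison formula goes back at least to Silverstein and Bai [8]. Yaskov [9] gives a particularly short version for identically distributed vectors, with a martingale step that we do not need. Our monotonicity argument is in the spirit of Yates [10] and of the comparison arguments in [2], [7]. It is also known that a balanced variance profile behaves like a constant one [11].

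Differentiating a resolvent limit is a standard device [1], [5], [12], and the convexity fact that justifies it is classical [13]. The law of the RVQ error appears in [14] and its limit in [4]. What we contribute is the arrangement: one weight gives the power and the whole interference sum at once, for both cooperation schemes and both feedback models.

### D. Paper Organization and Notation

Section II recalls the model. Section III states the general theorem. Sections IV and V deduce the limits for analog and quantized feedback, and Section VI concludes. Appendix I proves three elementary lemmas, and Appendix II proves the theorem.

Channels are row vectors, and $\|\cdot\|$ is the Euclidean or operator norm. For random variables indexed by users or links, we write

$$a_u\asymp b_u\quad\text{if}\quad \max_u|a_u-b_u|\to0\ \text{ almost surely as }N\to\infty .$$

This relation is preserved by sums, by averages over $u$, by products of bounded quantities, and by division by quantities bounded away from zero. There are $O(N)$ indices. Hence, by the union bound and the Borel–Cantelli lemma, $a_u\asymp b_u$ holds whenever $\max_u\Pr(|a_u-b_u|>\eta)$ is exponentially small in $N$ for each $\eta>0$.

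## II. System Model

The model is that of [1]. Each of two cells has a BS with $N$ antennas and $K$ single-antenna users. Let $j(u)$ be the cell of user $u$. The link from BS $b$ to user $u$ has type $\ell=d$ (direct) if $b=j(u)$, and type $\ell=c$ (cross) otherwise.

The channels $\mathbf h_{u,b}\sim\mathcal{CN}(\mathbf 0,\epsilon_\ell\mathbf I_N)$ are independent, with $\epsilon_d=1$ and $\epsilon_c=\epsilon\ge0$. The BSs hold estimates $\hat{\mathbf h}_{u,b}$. The power per BS is $P$, the noise variance is $\sigma^2$, and $\gamma_d=P/\sigma^2$. In the large system limit, $K/N\to\beta\in(0,\infty)$, and the regularization parameter is $\alpha=\rho N$ with $\rho>0$ fixed.

### A. MCP

The two BSs act as one array with total power $2P$. Put $\mathbf h_u=[\mathbf h_{u,1}\ \mathbf h_{u,2}]$ and define $\hat{\mathbf h}_u$ likewise. The beamformers and their normalization are

$$\hat{\mathbf w}_u=\Big(\alpha\mathbf I_{2N}+\sum_v\hat{\mathbf h}_v^H\hat{\mathbf h}_v\Big)^{-1}\hat{\mathbf h}_u^H,\qquad c^2=\frac{2P}{\sum_v\|\hat{\mathbf w}_v\|^2},$$

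and

$$\mathrm{SINR}_u=\frac{c^2|\mathbf h_u\hat{\mathbf w}_u|^2}{c^2\sum_{v\ne u}|\mathbf h_u\hat{\mathbf w}_v|^2+\sigma^2}.\tag{1}$$

### B. Coordinated Beamforming

Each BS serves its own cell, using its estimates of the channels to all $2K$ users. For $j(u)=j$,

$$\hat{\mathbf w}_u=\Big(\alpha\mathbf I_N+\sum_{v\ne u}\hat{\mathbf h}_{v,j}^H\hat{\mathbf h}_{v,j}\Big)^{-1}\hat{\mathbf h}_{u,j}^H,\qquad c_j^2=\frac{P}{\sum_{v:\,j(v)=j}\|\hat{\mathbf w}_v\|^2},$$

and

$$\mathrm{SINR}_u=\frac{c_j^2|\mathbf h_{u,j}\hat{\mathbf w}_u|^2}{\sum_{v\ne u}c_{j(v)}^2|\mathbf h_{u,j(v)}\hat{\mathbf w}_v|^2+\sigma^2}.\tag{2}$$

### C. Analog Feedback

The BSs form minimum mean square error estimates from a noisy uplink. Independently for each link of type $\ell$,

$$\mathbf h=\hat{\mathbf h}+\tilde{\mathbf h},\qquad \hat{\mathbf h}\sim\mathcal{CN}(\mathbf 0,\omega_\ell\mathbf I_N),\qquad \tilde{\mathbf h}\sim\mathcal{CN}(\mathbf 0,\delta_\ell\mathbf I_N),\tag{3}$$

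where $\hat{\mathbf h}$ and $\tilde{\mathbf h}$ are independent and $\omega_\ell+\delta_\ell=\epsilon_\ell$. In [1], $\delta_d=1/(1+\nu\bar\gamma)$ and $\delta_c=\epsilon/(1+(1-\nu)\bar\gamma)$, for an effective uplink signal to noise ratio $\bar\gamma$ and a power split $\nu\in[0,1]$. These particular values play no role below.

### D. Quantized Feedback via RVQ

Each link of type $\ell$ has its own codebook of $2^{B_\ell}$ independent, uniformly distributed unit vectors, where $B_\ell/N\to\bar B_\ell\in[0,\infty)$. The user selects the codeword $\mathbf a$ that maximizes $|\mathbf h\mathbf a^H|$. With $\tau^2=1-|\mathbf h\mathbf a^H|^2/\|\mathbf h\|^2$, the model of [1, Sec. II-D] is

$$\hat{\mathbf h}=\|\mathbf h\|\,\mathbf a,\qquad \mathbf h=\sqrt{1-\tau^2}\,\hat{\mathbf h}+\tau\|\mathbf h\|\,\mathbf z,\tag{4}$$

where $\mathbf z$ is a unit vector orthogonal to $\mathbf a$.

Equation (4) fixes the phase of the selected codeword by $\mathbf h\mathbf a^H\ge0$. This convention has no effect on the SINR of CBf. It does matter for MCP, and we keep it as part of the model.

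## III. MCP and CBf with Isotropic Feedback

We use only two properties of the feedback.

**(A1)** The pairs $(\mathbf h,\hat{\mathbf h})$ of different links are independent. Each has the same law as $(\mathbf h\mathbf U,\hat{\mathbf h}\mathbf U)$ for every fixed unitary matrix $\mathbf U$.

**(A2)** There are constants $\omega_\ell,\mu_\ell\ge0$ such that, over the links of type $\ell$,

$$\tfrac1N\|\mathbf h\|^2\asymp\epsilon_\ell,\qquad \tfrac1N\|\hat{\mathbf h}\|^2\asymp\omega_\ell,\qquad \tfrac1N\mathbf h\hat{\mathbf h}^H\asymp\mu_\ell .$$

The cooperation scheme enters through the following table. Index 1 refers to the array that serves a user, and index 2 to the other array, if there is one.

| | $(\epsilon_1,\omega_1,\mu_1)$ | $(\epsilon_2,\omega_2,\mu_2)$ |
|---|---|---|
| MCP | $(1+\epsilon,\ \omega_d+\omega_c,\ \mu_d+\mu_c)$ | $(0,0,0)$ |
| CBf | $(1,\ \omega_d,\ \mu_d)$ | $(\epsilon,\ \omega_c,\ \mu_c)$ |

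Put $p_i=\mu_i^2/\omega_i$. If $\omega_i=0$, then $\mu_i=0$ by the Cauchy–Schwarz inequality, and we put $p_i=0$. We assume $\omega_1>0$. In the models (3) and (4), this excludes only the case in which the beamformers vanish and the SINR is undefined.

**Theorem 1.** *Assume (A1) and (A2). Let $\Gamma$ be the unique positive solution of*

$$\frac1\Gamma=\rho+\sum_{i=1}^2\frac{\beta\omega_i}{1+\omega_i\Gamma},\qquad\text{and put}\qquad \Delta=\rho+\sum_{i=1}^2\frac{\beta\omega_i}{(1+\omega_i\Gamma)^2}.\tag{5}$$

*Then, for both (1) and (2),*

$$\mathrm{SINR}_u\asymp\frac{p_1\Gamma\Delta/\beta}{\dfrac1{\gamma_d}+\displaystyle\sum_{i=1}^2\Big(\epsilon_i-p_i+\frac{p_i}{(1+\omega_i\Gamma)^2}\Big)}.\tag{6}$$

*Proof:* See Appendix II. ∎

For MCP, the limit can be rewritten in the form used in [1]. Set $\bar\rho=\rho/\omega_1$ and $g=\omega_1\Gamma$. Then (5) says that $g=g(\beta,\bar\rho)$ is the positive solution of $g=(\bar\rho+\beta/(1+g))^{-1}$, and that $\Gamma\Delta=g\,(\bar\rho+\beta/(1+g)^2)$. So (6) becomes

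$$\mathrm{SINR}_u\asymp\gamma_e\,g\,\frac{1+\frac{\bar\rho}{\beta}(1+g)^2}{\gamma_e+(1+g)^2},\qquad \gamma_e=\frac{p_1}{1+\epsilon-p_1+1/\gamma_d}.\tag{7}$$

## IV. MCP and CBf with Noisy Analog Feedback

Model (3) satisfies (A1), because its Gaussian vectors are independent and isotropic. Lemma 1 of Appendix I, applied to the standardized Gaussian vector underlying $[\hat{\mathbf h}\ \tilde{\mathbf h}]$, gives

$$\tfrac1N\|\hat{\mathbf h}\|^2\asymp\omega_\ell,\qquad \tfrac1N\|\tilde{\mathbf h}\|^2\asymp\delta_\ell,\qquad \tfrac1N\tilde{\mathbf h}\hat{\mathbf h}^H\asymp0 .$$

So (A2) holds with $\mu_\ell=\omega_\ell$, and therefore $p_i=\omega_i$.

### A. MCP

**Corollary 1** ([1, Theorem 1]). *Under analog feedback, the SINR (1) satisfies (7) with*

$$\bar\rho=\frac{\rho}{\omega_d+\omega_c},\qquad \gamma_e=\frac{\omega_d+\omega_c}{\delta_d+\delta_c+1/\gamma_d}.$$

*Proof:* Here $p_1=\omega_1=\omega_d+\omega_c$ and $1+\epsilon-p_1=\delta_d+\delta_c$. ∎

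### B. Coordinated Beamforming

**Corollary 2** ([1, Theorem 2]). *Let $\Gamma>0$ solve $\Gamma^{-1}=\rho+\frac{\beta\omega_d}{1+\omega_d\Gamma}+\frac{\beta\omega_c}{1+\omega_c\Gamma}$. Under analog feedback, the SINR (2) satisfies*

$$\mathrm{SINR}_u\asymp\frac{\frac{\omega_d}{\beta}\Gamma\Big[\rho+\frac{\beta\omega_d}{(1+\omega_d\Gamma)^2}+\frac{\beta\omega_c}{(1+\omega_c\Gamma)^2}\Big]}{\frac1{\gamma_d}+\delta_d+\delta_c+\frac{\omega_d}{(1+\omega_d\Gamma)^2}+\frac{\omega_c}{(1+\omega_c\Gamma)^2}}.$$

*Proof:* Put $p_1=\omega_d$ and $p_2=\omega_c$ in (6). ∎

## V. MCP and CBf with Quantized Feedback via RVQ

Model (4) satisfies (A1). Indeed, rotating a channel and its codebook together preserves their joint law and rotates the estimate in the same way.

To check (A2), note that $\|\hat{\mathbf h}\|=\|\mathbf h\|$ and $\mathbf h\hat{\mathbf h}^H=\sqrt{1-\tau^2}\,\|\mathbf h\|^2$. Lemma 1 gives $\frac1N\|\mathbf h\|^2\asymp\epsilon_\ell$, so only $\tau$ remains. (If $\epsilon_\ell=0$, both vectors vanish and there is nothing to check.)

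The squared sine of the angle between $\mathbf h$ and one codeword has the Beta$(N-1,1)$ distribution function $s^{N-1}$ on $[0,1]$. Since $\tau^2$ is the minimum of $2^{B_\ell}$ independent such variables,

$$\Pr(\tau^2\le s)\le2^{B_\ell}s^{N-1},\qquad \Pr(\tau^2>s)\le\exp(-2^{B_\ell}s^{N-1}).$$

The first bound is exponentially small for $s<2^{-\bar B_\ell}$, and the second for $s>2^{-\bar B_\ell}$. Hence $\tau^2\asymp2^{-\bar B_\ell}$, and (A2) holds with

$$\omega_\ell=\epsilon_\ell,\qquad \mu_\ell=\epsilon_\ell\sqrt{\phi_\ell},\qquad\text{where }\phi_\ell=1-2^{-\bar B_\ell}.$$

### A. MCP

**Corollary 3** ([1, Theorem 3]). *Under RVQ, the SINR (1) satisfies (7) with*

$$\bar\rho=\frac\rho{1+\epsilon},\qquad \gamma_e=\frac{d^2}{1-d^2+\frac1{\gamma_d(1+\epsilon)}},\qquad d=\frac{\sqrt{\phi_d}+\epsilon\sqrt{\phi_c}}{1+\epsilon}.$$

*Proof:* Here $\omega_1=1+\epsilon$ and $\mu_1=(1+\epsilon)d$, so $p_1=(1+\epsilon)d^2$. ∎

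### B. Coordinated Beamforming

**Corollary 4** ([1, Theorem 6]). *Let $\Gamma>0$ solve $\Gamma^{-1}=\rho+\frac\beta{1+\Gamma}+\frac{\beta\epsilon}{1+\epsilon\Gamma}$. Under RVQ, the SINR (2) satisfies*

$$\mathrm{SINR}_u\asymp\frac{\frac{\phi_d}{\beta}\Gamma\Big[\rho+\frac{\beta}{(1+\Gamma)^2}+\frac{\beta\epsilon}{(1+\epsilon\Gamma)^2}\Big]}{\frac1{\gamma_d}+2^{-\bar B_d}+\epsilon2^{-\bar B_c}+\frac{\phi_d}{(1+\Gamma)^2}+\frac{\epsilon\phi_c}{(1+\epsilon\Gamma)^2}}.$$

*Proof:* Put $p_1=\phi_d$ and $p_2=\epsilon\phi_c$ in (6). ∎

In [1] the numerator is written as $-\phi_d\Gamma^2/(\beta\,\partial\Gamma/\partial\rho)$. This is the same quantity, since $\partial\Gamma/\partial\rho=-\Gamma/\Delta$.

## VI. Conclusion

The four limiting SINRs of [1] are instances of the single formula (6). In it, MCP appears as CBf with the cross link merged into the direct link. A feedback scheme enters only through the energy of its estimates and their inner product with the true channels. To analyze another unitarily invariant scheme, it suffices to establish the limits in (A2).

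## Appendix I. Some Results on Quadratic Forms and Convex Functions

In Lemmas 1 and 2, $u$ ranges over $O(N)$ indices, and the matrices $\mathbf A_u$ have norms bounded by a deterministic constant.

**Lemma 1.** *Let $\mathbf g_u\sim\mathcal{CN}(\mathbf 0,\frac1N\mathbf I_n)$ with $n\le2N$, and let $\mathbf A_u$ be independent of $\mathbf g_u$. Then $\mathbf g_u\mathbf A_u\mathbf g_u^H\asymp\frac1N\operatorname{Tr}\mathbf A_u$.*

*Proof:* By linearity, we may assume that $\mathbf A_u$ is Hermitian with eigenvalues $\lambda_m\in[-1,1]$. Given $\mathbf A_u$, the difference of the two sides is distributed as $\frac1N\sum_m\lambda_m(\xi_m-1)$, where the $\xi_m$ are independent exponential variables of mean one. For $|s|\le\frac12$,

$$\mathbb E\,e^{s(\xi_m-1)}=\frac{e^{-s}}{1-s}\le e^{s^2}.$$

Let $0<\eta\le2$ and take $s=\eta/4$. By Markov's inequality, the difference exceeds $\eta$ in modulus with probability at most $2e^{2Ns^2-Ns\eta}=2e^{-N\eta^2/8}$. ∎

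Now consider row vectors made of $L\le2$ blocks of length $N$. Let $\mathbf E_b$ be the projection on block $b$, and put $\operatorname{tr}_b\mathbf A=\frac1N\operatorname{Tr}(\mathbf E_b\mathbf A)$.

**Lemma 2.** *Suppose that, for each $u$, the block pairs of $(\mathbf x_u,\mathbf y_u)$ are independent and unitarily invariant as in (A1). Suppose also that $\max_u(\|\mathbf x_u\|+\|\mathbf y_u\|)$ is almost surely bounded in $N$, and that $\mathbf A_u$ is independent of $(\mathbf x_u,\mathbf y_u)$. Then, for $\mathbf z,\mathbf z'\in\{\mathbf x_u,\mathbf y_u\}$,*

$$\mathbf z\mathbf A_u\mathbf z'^H\asymp\sum_b(\mathbf z\mathbf E_b\mathbf z'^H)\operatorname{tr}_b\mathbf A_u .$$

*Proof:* Both sides are sesquilinear in $(\mathbf z,\mathbf z')$. By polarization, it suffices to treat the case in which $\mathbf z=\mathbf z'$ is a fixed linear combination of $\mathbf x_u$ and $\mathbf y_u$.

The blocks $\mathbf z_b$ are then independent and have uniformly distributed directions. Attaching independent random lengths to these directions, we can write

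$$\mathbf z_b=r_b\mathbf g_b,\qquad r_b=\|\mathbf z_b\|/\|\mathbf g_b\|,$$

with $\mathbf g=[\mathbf g_b]_b\sim\mathcal{CN}(\mathbf 0,\frac1N\mathbf I_{LN})$ independent of $\mathbf A_u$. (If $\mathbf z_b=\mathbf 0$, draw its direction independently.)

Lemma 1 gives $\|\mathbf g_b\|\asymp1$. So the $r_b$ are bounded and $r_b^2\asymp\|\mathbf z_b\|^2$. By Lemma 1 again,

$$\mathbf z\mathbf A_u\mathbf z^H=\sum_{a,b}r_ar_b\,\mathbf g\mathbf E_a\mathbf A_u\mathbf E_b\mathbf g^H\asymp\sum_br_b^2\operatorname{tr}_b\mathbf A_u .\qquad∎$$

**Lemma 3.** *Let $f_u$ be random, convex, differentiable functions on $(0,\infty)$. Suppose that $f_u(\theta)\asymp f(\theta)$ for each fixed $\theta$, where $f$ is deterministic and differentiable. Then $f_u'(1)\asymp f'(1)$.*

*Proof:* For $0<s<1$, convexity gives

$$\frac{f_u(1)-f_u(1-s)}s\le f_u'(1)\le\frac{f_u(1+s)-f_u(1)}s .$$

Let $N\to\infty$, and then let $s\to0$ along a sequence. ∎

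## Appendix II. Large System Results for MCP and CBf: Proof of Theorem 1

### A. Weighting the Served Users

Fix one transmitting array. It consists of both BSs under MCP ($L=2$) and of either BS under CBf ($L=1$). It has power $LP$ and serves a set $\mathcal S$ of $LK$ users.

For each of the $2K$ users, let $\mathbf y_u$ and $\mathbf x_u$ be the true and the estimated channel from this array, divided by $\sqrt N$. Put $i=1$ if $u\in\mathcal S$, and $i=2$ otherwise. By (A2),

$$\|\mathbf y_u\|^2\asymp\epsilon_i,\qquad \|\mathbf x_u\|^2\asymp\omega_i,\qquad \mathbf y_u\mathbf x_u^H\asymp\mu_i .\tag{8}$$

Also $\mathbf x_u\mathbf E_b\mathbf x_u^H\asymp\omega_{ub}$, where $\omega_{ub}$ is $\omega_d$ or $\omega_c$ according to the type of the link.

For $\theta>0$, put $\theta_v=\theta$ for $v\in\mathcal S$ and $\theta_v=1$ otherwise. Define

$$\mathbf R=\Big(\rho\mathbf I+\sum_v\theta_v\mathbf x_v^H\mathbf x_v\Big)^{-1},$$

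and let $\mathbf R_u$ be the same matrix with the term $v=u$ omitted. Then $\mathbf R_u$ is independent of $(\mathbf x_u,\mathbf y_u)$, and $\mathbf 0\preceq\mathbf R\preceq\mathbf R_u\preceq\rho^{-1}\mathbf I$. The Sherman–Morrison formula gives

$$\mathbf R\mathbf x_u^H=\frac{\mathbf R_u\mathbf x_u^H}{1+\theta_u\mathbf x_u\mathbf R_u\mathbf x_u^H}.\tag{9}$$

It also shows that $\mathbf R_u-\mathbf R$ has rank at most one. Writing $t_b=\operatorname{tr}_b\mathbf R$, we therefore have

$$|\operatorname{tr}_b\mathbf R_u-t_b|\le\frac1{\rho N}.\tag{10}$$

### B. The Inverse Acts as a Scalar

Define

$$\Phi(t,\theta)=\rho t+\frac{\beta\theta\omega_1t}{1+\theta\omega_1t}+\frac{\beta\omega_2t}{1+\omega_2t},\qquad t\ge0 .$$

We have $\Phi(0,\theta)=0$ and $\partial_t\Phi\ge\rho$. So the equation $\Phi(t,\theta)=1$ has a unique root $\Gamma(\theta)>0$, which is differentiable in $\theta$. Its value $\Gamma(1)$ is the $\Gamma$ of (5).

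Fix $\theta$, and apply $\operatorname{tr}_b$ to the identity $\mathbf I=\rho\mathbf R+\sum_u\theta_u\mathbf R\mathbf x_u^H\mathbf x_u$. Using (9), and then Lemma 2 and (10), we get

$$1=\rho t_b+\frac1N\sum_u\frac{\theta_u\mathbf x_u\mathbf E_b\mathbf R_u\mathbf x_u^H}{1+\theta_u\mathbf x_u\mathbf R_u\mathbf x_u^H}\asymp\rho t_b+\frac1N\sum_u\frac{\theta_u\omega_{ub}t_b}{1+\theta_u\sum_a\omega_{ua}t_a}.\tag{11}$$

Each BS has $K$ direct and $K$ cross links. So, under either scheme, replacing every $t_a$ by $t_b$ turns the right side of (11) into $\Phi(t_b,\theta)+o(1)$.

This replacement can only decrease the right side when $t_b$ is the largest of the traces. It can only increase it when $t_b$ is the smallest. Thus, almost surely,

$$\Phi\big(\max_bt_b,\theta\big)\le1+o(1),\qquad \Phi\big(\min_bt_b,\theta\big)\ge1-o(1).$$

Since $\partial_t\Phi\ge\rho$, every $t_b$ converges to $\Gamma(\theta)$. Together with Lemma 2 and (10), this yields

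$$\frac1{LN}\operatorname{Tr}\mathbf R\asymp\Gamma(\theta),\qquad \mathbf z\mathbf R_u\mathbf z'^H\asymp\Gamma(\theta)\,\mathbf z\mathbf z'^H\quad\text{for }\mathbf z,\mathbf z'\in\{\mathbf x_u,\mathbf y_u\}.\tag{12}$$

### C. Power, Interference and Signal

For $v\in\mathcal S$, let $\mathbf w_v=\mathbf R\mathbf x_v^H$, evaluated at $\theta=1$.

If $\mathbf G(\theta)=(\mathbf M+\theta\mathbf T)^{-1}$ with $\mathbf M\succ\mathbf 0$ and $\mathbf T\succeq\mathbf 0$, then

$$\mathbf G'=-\mathbf G\mathbf T\mathbf G,\qquad \mathbf G''=2\,\mathbf G\mathbf T\mathbf G\mathbf T\mathbf G\succeq\mathbf 0 .$$

Hence the trace of $\mathbf G$ and all its quadratic forms are convex in $\theta$, as Lemma 3 requires.

*1) Power.* At $\theta=1$ we have $-\mathbf R'=\sum_{v\in\mathcal S}\mathbf w_v\mathbf w_v^H$. By (12) and Lemma 3,

$$\frac1{LN}\sum_{v\in\mathcal S}\|\mathbf w_v\|^2\asymp\psi:=-\Gamma'(1)=\frac{\partial_\theta\Phi}{\partial_t\Phi}(\Gamma,1)=\frac{\beta\omega_1\Gamma}{(1+\omega_1\Gamma)^2\Delta}>0 .\tag{13}$$

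*2) Interference.* For any user $u$, hold its own weight at 1 and vary the weight of the other served users. That is, put

$$f_u(\theta)=\mathbf y_u\big(\mathbf R_u^{-1}+\mathbf x_u^H\mathbf x_u\big)^{-1}\mathbf y_u^H,\qquad\text{so that}\qquad -f_u'(1)=\sum_{v\in\mathcal S\setminus\{u\}}|\mathbf y_u\mathbf w_v|^2 .$$

By the Sherman–Morrison formula, (12) and (8),

$$f_u(\theta)=\mathbf y_u\mathbf R_u\mathbf y_u^H-\frac{|\mathbf y_u\mathbf R_u\mathbf x_u^H|^2}{1+\mathbf x_u\mathbf R_u\mathbf x_u^H}\asymp F_i(\Gamma(\theta)),\qquad F_i(t)=\epsilon_it-\frac{\mu_i^2t^2}{1+\omega_it}.$$

Lemma 3 and the chain rule give

$$\sum_{v\in\mathcal S\setminus\{u\}}|\mathbf y_u\mathbf w_v|^2\asymp\psi\,F_i'(\Gamma),\qquad F_i'(\Gamma)=\epsilon_i-p_i+\frac{p_i}{(1+\omega_i\Gamma)^2}.\tag{14}$$

*3) Signal.* For $u\in\mathcal S$, equations (9), (12), (8) and (13) give

$$|\mathbf y_u\mathbf w_u|^2\asymp\frac{\mu_1^2\Gamma^2}{(1+\omega_1\Gamma)^2}=\psi\,\frac{p_1\Gamma\Delta}\beta .\tag{15}$$

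### D. The SINR

The beamformers of Section II are $\hat{\mathbf w}_v=N^{-1/2}\lambda_v\mathbf w_v$. Under MCP, $\lambda_v=1$. Under CBf, (9) and (12) at $\theta=1$ give

$$\lambda_v=1+\mathbf x_v\mathbf R_v\mathbf x_v^H\asymp1+\omega_1\Gamma .$$

In both cases the $\lambda_v$ converge uniformly to one positive constant. By (13), the normalization $c^2=LP/\sum_{v\in\mathcal S}\|\hat{\mathbf w}_v\|^2$ of the array therefore satisfies $c^2\lambda_v^2\asymp P/\psi$.

User $u$ receives power $c^2\lambda_v^2|\mathbf y_u\mathbf w_v|^2$ from beam $v$. By (15), its signal power tends to $Pp_1\Gamma\Delta/\beta$. By (14), the interference from its serving array tends to $PF_1'(\Gamma)$. Under CBf, the interference from the other array tends to $PF_2'(\Gamma)$. Under MCP there is no other array, and $F_2=0$.

All these limits hold almost surely and uniformly in $u$, and the denominators of (1) and (2) are at least $\sigma^2>0$. Hence

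$$\mathrm{SINR}_u\asymp\frac{Pp_1\Gamma\Delta/\beta}{PF_1'(\Gamma)+PF_2'(\Gamma)+\sigma^2},$$

which is (6). ∎
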